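\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\uw}{\underline w}
\newcommand{\uu}{\underline u}
\DeclareMathOperator{\supp}{supp}

\title{Diffusive KPP Equations with Free Boundaries in Space-Time Almost Periodic Environments: Spreading Speeds and Spreading Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study the diffusive KPP equation with a Stefan free boundary in $\R^N$, $N\ge1$, when the growth rate $f(t,x,u)+\sigma$ is almost periodic in both time and space and has positive mean at $u=0$. We prove that, for every $\sigma$ outside an at most countable set, the free boundary has a spreading speed in each direction, all spreading populations take on the same convex shape, and the problem homogenizes. No arithmetic, smallness or symmetry condition is needed. There is no exceptional $\sigma$ if the environment is periodic in space. In one dimension, every smooth environment has a spreading speed for all but countably many Stefan coefficients. The exceptions cannot be removed in general: we give a logistic equation, whose growth rate is a trigonometric polynomial with three frequencies, for which no spreading solution has a speed.

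\section{Introduction}

This paper is concerned with the long time behavior of the free boundary problem
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u+u\,(f(t,x,u)+\sigma), & t>0,\ x\in\Omega(t),\\
u=0,\quad u_t=\mu|\nabla u|^2, & t>0,\ x\in\partial\Omega(t),\\
\Omega(0)=\Omega_0,\quad u(0,x)=u_0(x), & x\in\Omega_0,
\end{cases}
\end{equation}
where $\mu>0$ and $\Omega(t)\subset\R^N$, $N\ge1$. We suppose that $f$ is decreasing in $u$ and almost periodic in $(t,x)$, and that $f(t,x,0)+\sigma$ has positive mean value (see (H1)--(H3) in Section 2). The model case is $f=a(t,x)-b(t,x)u$ with $a,b$ almost periodic and $\inf b>0$. The function $a$ may change sign, and $\sigma$ is an additional constant birth or death rate. The boundary condition says that the range $\Omega(t)$ of the population expands with normal velocity $\mu|\nabla u|$. When $N=1$ and $\Omega(t)$ is an interval, we write $h(t)$ for its right end point, so that $h'(t)=-\mu u_x(t,h(t))$.

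The model is due to Du and Lin \cite{DuLi}, who showed in the homogeneous one dimensional case that a population either vanishes or spreads, and that $h(t)/t$ converges when it spreads (see also \cite{BDK}). For homogeneous environments in higher dimensions see \cite{DDG,DuGu,DMW}. A basic question is whether a spreading speed still exists when the environment varies recurrently in time and space.

For the KPP equation on the whole space the answer is positive. The speed is determined by the linearization at $u=0$, and it exists in periodic environments \cite{GaFr,Wei} as well as in space-time almost periodic ones \cite{BeNa}. The speed of \eqref{main} is not determined by the linearization, and much less is known about it. It has been obtained in environments that are time periodic \cite{DGP,DuMa}, space periodic \cite{DuLia}, or space-time periodic \cite{DDL2}. Li, Liang and Shen \cite{LLS1} began the study of almost periodic environments $f(t,x,u)$. In \cite{LLS2} they constructed an almost periodic semi-wave, and deduced the existence of the speed, when $f$ does not depend on $x$. Liang \cite{Lia} did the same for $f=a(x)-u$. These results on heterogeneous environments are one dimensional or radially symmetric. To our knowledge the question was open, even for $N=1$, when $f$ is almost periodic in both variables. For a heterogeneous example of a semi-wave without a global mean speed, see \cite{LiZh}.

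Our purpose is to answer the question for general space-time almost periodic environments in every dimension. We prove the following.

\medskip
\noindent$\bullet$ {\it For all $\sigma$ outside an at most countable set $E$, \eqref{main} has a spreading speed $c^*(e)$ in every direction $e$} (see Theorem \ref{thm1}).

\medskip
\noindent$\bullet$ {\it For $\sigma\notin E$, $\Omega(t)/t$ converges to $\{x: x\cdot e\le c^*(e)\text{ for all }e\}$ whenever $\Omega_0$ is bounded and spreading occurs. On large scales, an arbitrary range moves with normal velocity $c^*$} (see Theorem \ref{thm2}).

\medskip
\noindent$\bullet$ {\it $E$ is empty if $f$ is periodic in $x$. If $N=1$, then for each smooth $f$ and each $\sigma$ the speed exists for all but countably many $\mu$} (see Theorem \ref{thm3}).

\medskip
\noindent$\bullet$ {\it $E$ can be nonempty, and $h(t)/t$ can fail to converge, for $f=a(t,x)-u$ with $a$ a trigonometric polynomial arbitrarily close to $1$} (see Theorem \ref{thm4}).

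\medskip
In each of the earlier results on \eqref{main}, the environment is invariant under some nonzero translation. Here there may be no such translation. Translation by an almost period changes the equation slightly, and the front can amplify a small error exponentially. We absorb this error by increasing $\sigma$. The central estimate, Proposition \ref{key}, says that the \emph{most} advanced point of a front in the \emph{best} translate of the environment is overtaken, after a bounded delay, by the \emph{least} advanced point in the \emph{worst} translate, once $\sigma$ is increased. When $N\ge2$ the most advanced point may be the tip of a thin finger, which cannot start a new invasion. We overcome this by recurrence in time: many time translates of the finger pass the same place, and their accumulated mass opens a large ball.

Several tools are borrowed. Upper and lower speeds for order preserving systems go back to Weinberger \cite{Wei}, and the use of almost periods together with a comparison principle is familiar from Ishii's work \cite{Ish}. We use the time integral of Duvaut \cite{Duv}, the nondegeneracy argument of Caffarelli \cite{Caf}, and the approach of Barles and Souganidis \cite{BaSo} to moving fronts. For spreading shapes with nonlinearly determined speeds and no free boundary, see \cite{LiZl,Ros}. The mechanism in our example is the discontinuous depinning in media with three or more frequencies described by Scheel and Tikhomirov \cite{ScTi}.

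The paper is arranged as follows. Section 2 contains the definitions and the main results, and Section 3 collects preliminary material. In Section 4 we study the range and introduce the upper and lower speeds. Theorems \ref{thm1}--\ref{thm4} are proved in Sections 5--8. Section 9 treats the half line problem of \cite{LLS2} and convergence rates.

\section{Definitions, Assumptions, and Main Results}

\subsection{Definitions and assumptions}

For $\zeta=(\tau,\xi)\in\R^{1+N}$ let $f\cdot\zeta\,(t,x,u)=f(t+\tau,x+\xi,u)$.

\begin{definition}[Almost periodic environment]
A continuous function $f$ on $\R^{1+N}\times[0,\infty)$ is {\rm almost periodic in $(t,x)$} if $\{f\cdot\zeta:\zeta\in\R^{1+N}\}$ is relatively compact for uniform convergence on the sets $\R^{1+N}\times[0,M]$, $M>0$. The closure $H(f)$ of this family is the {\rm hull} of $f$.
\end{definition}

Throughout the paper we make the following assumptions.

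\medskip
\noindent{\bf(H1)} {\it $f$ is $C^1$ in $u$, $f_u$ is bounded for $u$ in bounded sets, and $f_u\le-\beta$ for some $\beta>0$.}

\smallskip
\noindent{\bf(H2)} {\it $f$ is almost periodic in $(t,x)$.}

\smallskip
\noindent{\bf(H3)} {\it $\sigma\in\Sigma:=(-\bar a,\infty)$, where $\bar a$ is the mean value of $f(t,x,0)$ over $\R^{1+N}$.}

\medskip
\noindent For classical solutions in one dimension we sometimes add

\smallskip
\noindent{\bf(H4)} {\it $N=1$, $f$ is $C^1$, and its derivatives are bounded for $u$ in bounded sets.}

\medskip
Solutions are understood in the weak (enthalpy) sense, as in \cite{DDG,DuGu}. Put $\lambda=1/\mu$.

\begin{definition}[Solution]
Let $k=g+\sigma$ with $g\in H(f)$. A {\rm solution} with growth rate $k$ is a bounded nonnegative $w\in C([0,\infty);L^1_{\rm loc}(\R^N))$ such that, in the sense of distributions,
\begin{equation}\label{weak}
w_t=\Delta u+u\,k(t,x,u),\qquad u=(w-\lambda)_+ .
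\end{equation}
Subsolutions and supersolutions are defined with $\le$ and $\ge$.
\end{definition}

A classical solution of \eqref{main} gives the solution $w=u+\lambda\one_{\Omega(t)}$, and classical supersolutions give supersolutions in the same way. Thus $\supp w(t)$ is the closed range. Inequalities at a fixed time are meant for almost every $x$. By Corollary \ref{V} below, the equation
\begin{equation}\label{kpp}
u_t=\Delta u+u\,k(t,x,u)
\end{equation}
has exactly one bounded solution $V_k$ on $\R^{1+N}$ with positive infimum, and $V_k$ is almost periodic.

\begin{definition}[Spreading and spreading speed]
\begin{itemize}
\item[(1)] For a solution with compactly supported $w(0)$, {\rm spreading occurs} if $\liminf_{t\to\infty}u(t,x)>0$ locally uniformly in $x$.
\item[(2)] A number $c$ is the {\rm spreading speed in the direction} $e\in S^{N-1}$ if, given $0<m\le M$ and $\eta>0$, there is $T$ with the following property. For every $k\in H(f)+\sigma$, every solution with $(\lambda+m)\one_{\{x\cdot e<0\}}\le w(0)\le(\lambda+M)\one_{\{x\cdot e<0\}}$, and every $t\ge T$,
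$$
w(t)=0\ \text{ on }\{x\cdot e>(c+\eta)t\},\qquad |u(t)-V_k(t)|\le\eta\ \text{ on }\{x\cdot e<(c-\eta)t\}.
$$
\end{itemize}
\end{definition}

By Lemmas \ref{growth} and \ref{accum}, spreading occurs whenever $u_0$ is continuous and positive on a sufficiently large ball.

\subsection{Main results}

\begin{theorem}[Spreading speeds]\label{thm1}
There is a function $c^*:S^{N-1}\times\Sigma\to(0,\infty)$, Lipschitz in $e$ and nondecreasing in $\sigma$, such that the following hold.
\begin{itemize}
\item[(1)] The spreading speed in the direction $e$ exists if and only if $c^*(e,\cdot)$ is continuous at $\sigma$. It is then equal to $c^*(e,\sigma)$.
\item[(2)] The set $E$ of those $\sigma\in\Sigma$ for which the speed fails to exist in at least one direction is at most countable.
\end{itemize}
\end{theorem}

\begin{theorem}[Spreading shape and homogenization]\label{thm2}
Let $\sigma\in\Sigma\setminus E$.
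\begin{itemize}
\item[(1)] Let $\W=\{x: x\cdot e\le c^*(e,\sigma)\text{ for all }e\in S^{N-1}\}$. If $k\in H(f)+\sigma$ and spreading occurs, then for each $\eta\in(0,1)$,
$$
\supp w(t)\subset(1+\eta)t\W\ \text{ for large }t,\qquad
\lim_{t\to\infty}\ \sup_{x\in(1-\eta)t\W}|u(t,x)-V_k(t,x)|=0 .
$$
\item[(2)] Let $O\subset\R^N$ be open. Let $\phi_0$ be the signed distance to $\partial O$, positive in $O$ and truncated at $\pm1$, and let $\phi$ be the viscosity solution of
\begin{equation}\label{hj}
\phi_t=c^*\Big(-\frac{\nabla\phi}{|\nabla\phi|},\sigma\Big)|\nabla\phi|,\qquad\phi(0)=\phi_0 .
\end{equation}
Let $0<m\le M$, and let $w^\eps$ be solutions with growth rates $k_\eps\in H(f)+\sigma$ such that $(\lambda+m)\one_{O/\eps}\le w^\eps(0)\le(\lambda+M)\one_{O/\eps}$. Then on each compact subset of $\{t>0,\phi<0\}$ we have $w^\eps(t/\eps,x/\eps)=0$ for small $\eps$. On each compact subset of $\{t>0,\phi>0\}$ we have $(u^\eps-V_{k_\eps})(t/\eps,x/\eps)\to0$ uniformly as $\eps\to0$.
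\end{itemize}
\end{theorem}

Part (1) says that the range advances along the ray through $\xi\in S^{N-1}$ with the Freidlin--G\"artner speed $\min_{e\cdot\xi>0}c^*(e,\sigma)/(e\cdot\xi)$.

\begin{theorem}[The exceptional set]\label{thm3}
\begin{itemize}
\item[(1)] If $f$ is periodic in $x$, then $E=\emptyset$ for every $\mu>0$.
\item[(2)] Assume (H4) and fix $\sigma\in\Sigma$. Then $\sigma\in E$ for at most countably many values of $\mu$.
\end{itemize}
\end{theorem}

\begin{theorem}[Nonexistence of the speed]\label{thm4}
Let $N=1$, $\sigma=0$ and $0<c<2$. There is $\alpha_*>0$ with the following property. Let $\alpha_1,\alpha_2,\alpha_3\in(0,\alpha_*)$ be rationally independent, let $\eps>0$ be sufficiently small, and put
$$
f_\theta(t,x,u)=1+\eps\sum_{j=1}^3\cos\big(\theta_j+\alpha_j(x-ct)\big)-u,\qquad\theta\in\TT^3=(\R/2\pi\mathbb Z)^3 .
$$
Then there are $\mu>0$ and a dense $G_\delta$ subset of $\TT^3$ such that, for $\theta$ in this set, every classical spreading solution of \eqref{main} with $f=f_\theta$ satisfies
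$$
c=\liminf_{t\to\infty}\frac{h(t)}t<\limsup_{t\to\infty}\frac{h(t)}t .
$$
\end{theorem}

\section{Preliminary}

Fix a compact interval $J\subset\Sigma$ and $M\ge2$ with $f(t,x,M)+\max J\le0$. Let $\F=H(f)+J$, and let $\|\cdot\|$ be the supremum norm on $\R^{1+N}\times[0,M]$. Fix $K\ge2$ such that every $k\in\F$ has $\|k\|\le K$, and $k$ and $uk$ are $K$-Lipschitz in $u\in[0,M]$. From now on growth rates belong to $\F$, and $w$ takes values in $[0,\lambda+M]$. The letter $C$ denotes constants depending only on $f,N,\mu,J,M$ and the number $m$ fixed after Lemma \ref{growth}. Since $\F$ is translation invariant, each statement can be applied with any origin of time and space. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Comparison principles}

The following estimate comes from the usual duality argument (compare \cite[Section 2]{DDG}).

\begin{lemma}\label{stab}
Each measurable initial value in $[0,\lambda+M]$ determines a unique solution. If $w_1$ is a subsolution for $k_1$, $w_2$ is a supersolution for $k_2$, $y\in\R^N$, and $\rho(x)=e^{-\langle x-y\rangle}$, then
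$$
\int(w_1-w_2)_+(T)\,\rho\le Ce^{CT}\Big(\int(w_1-w_2)_+(0)\,\rho+\|(k_1-k_2)_+\|\Big).
$$
In particular, $w_1(0)\le w_2(0)$ and $k_1\le k_2$ imply $w_1\le w_2$.
\end{lemma}

\begin{proof}
The difference $z=w_1-w_2$ satisfies $z_t\le\Delta(az)+abz+M\|(k_1-k_2)_+\|$ with $0\le a\le1$ and $|b|\le K$. By mollification choose smooth $a_n\in[1/n,2]$ and $b_n\in[-K,K]$ with $\int_0^T\!\int\rho(a-a_n)^2/a_n\to0$ and $b_n\to b$ a.e. Given $\zeta\in C_c^\infty$ with $0\le\zeta\le\rho$, solve
$$
\psi_t+a_n(\Delta\psi+b_n\psi)=0,\qquad\psi(T)=\zeta .
$$
The maximum principle gives $0\le\psi\le e^{C(T-t)}\rho$. Multiply the equation by $\rho^{-1}\Delta\psi$, integrate by parts, and use $|\nabla\rho|\le\rho$ and $|\psi_t|\le a_n(|\Delta\psi|+K\psi)$. Gronwall's inequality then bounds $\int_0^T\!\int a_n|\Delta\psi|^2/\rho$ independently of $n$. When the inequality for $z$ is tested with $\psi$, the error $\iint z[(a-a_n)\Delta\psi+(ab-a_nb_n)\psi]$ therefore tends to $0$. Taking the supremum over $\zeta$ proves the estimate.

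For existence, replace $(w-\lambda)_+$ by smooth functions with derivatives in $[1/n,1]$ that agree with it at $0$ and $\lambda+M$. The estimate holds for these uniformly parabolic problems too. Applied to spatial translates, it gives a uniform $L^1_{\rm loc}$ modulus of continuity in $x$, and the equation then gives one in $t$. A subsequence converges to a solution.
\end{proof}

\begin{lemma}\label{mono}
For a solution, $\min\{w,\lambda\}$ and $\supp w(t)$ are nondecreasing in $t$. The function $u$ is a distributional subsolution of \eqref{kpp}. If $w(s)\ge\lambda$ on an open set $O$, then $u$ solves \eqref{kpp} in $(s,\infty)\times O$.
\end{lemma}

\begin{proof}
The function $\min\{w(s),\lambda\}$ is a stationary solution, so it lies below $w(t)$ for $t\ge s$. The rest follows from $u_t-\Delta u-uk=-\partial_t\min\{w,\lambda\}$.
\end{proof}

If $u_1$ is a subsolution and $u_2$ a supersolution of \eqref{kpp}, with $u_1\le M$ and $u_2\ge0$, then by Kato's inequality $z=(u_1-u_2)_+$ satisfies $z_t-\Delta z\le Kz$. So $z=0$ if it vanishes initially and has compact support in $x$. This is how local comparisons for \eqref{kpp} are made below.

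Under (H4), if $\Omega_0$ is a bounded interval and $u_0\in C^2(\overline{\Omega}_0)$ is positive in $\Omega_0$ and zero on $\partial\Omega_0$, the solution is classical \cite{DDL1,DuLi}. We shall use the following form of the classical comparison principle (see \cite[Lemma 3.5]{DuLi} and \cite[Section 3.3]{LLS2}). It follows by applying Hopf's lemma at a first contact of the two fronts.

\begin{lemma}\label{classical}
Let $N=1$. Let $u_1$ be a positive subsolution and $u_2$ a positive supersolution of \eqref{kpp} in $\{t>t_0,\ l(t)<x<h_i(t)\}$, $i=1,2$, where $l$ is continuous, $h_i\in C^1$, and $u_i$, $\partial_xu_i$ are continuous up to the boundary. Suppose that
$$
u_i(t,h_i)=0,\qquad h_1'\le-\mu\,\partial_xu_1(t,h_1),\qquad h_2'\ge-\mu\,\partial_xu_2(t,h_2).
$$
If $h_1(t_0)<h_2(t_0)$, and $u_1\le u_2$ for $t=t_0$ and for $x=l(t)$, then $h_1<h_2$ for all $t\ge t_0$.
\end{lemma}

\subsection{Diffusive KPP equations in fixed domains}

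\begin{lemma}\label{growth}
There are $R_0\ge4$ and $m_0\in(0,1)$ with the following property. If $w(0)\ge\lambda$ on $B_{R_0+1}(y)$ and $u(0)\ge\vartheta$ on $B_{R_0}(y)$, where $0<\vartheta\le1$, then $u(t)\ge m_0$ on $B_1(y)$ for $t\ge C(1+|\ln\vartheta|)$.
\end{lemma}

\begin{proof}
Let $y=0$ and $4\gamma=\bar a+\min J$. Approximate $f(t,x,0)-\bar a$ within $\gamma$ by a trigonometric polynomial without constant term. The symbol $i\tau+|\xi|^2$ vanishes only at the origin, so this polynomial is $p_t-\Delta p$ for a trigonometric polynomial $p$. Taking limits of translates, we obtain for each $k\in\F$ a smooth $p$ with
$$
|p|+|\nabla p|\le C,\qquad p_t-\Delta p\le k(t,x,0)-3\gamma .
$$
In $B_R$, the function $\varphi=R\ln(1-|x|^2/R^2)$ satisfies
$$
-\Delta\varphi=\frac{2N}{R(1-|x|^2/R^2)}+\frac{|\nabla\varphi|^2}R\le\frac{2N+N|\nabla\varphi|+|\nabla\varphi|^2}R .
$$
Fix $R=R_0$ so large that $-\Delta\varphi-|\nabla p+\nabla\varphi|^2\le\gamma$. Let $v=\min\{\vartheta e^{\gamma t},\gamma/K\}\,e^{p+\varphi-\sup p}$, extended by zero outside $B_{R_0}$. Then $v_t-\Delta v\le(k(t,x,0)-\gamma)v\le vk(t,x,v)$. Hence $u\ge v$.
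\end{proof}

We now fix $m\in(0,m_0/2]$. It can be taken arbitrarily small, and $M$ arbitrarily large.

\begin{lemma}\label{ratio}
There is $\nu>0$ such that the following holds. Let $\kappa\ge1/2$ and
$$
k_1(t,x,\kappa s)\le k_2(t,x,s)\qquad\text{for }s\in[m,M].
$$
Let $R\ge4$ and $Q=(0,R)\times B_R(y)$, and let $u_1,u_2\in C([0,R];L^1(B_R(y)))$ take values in $[0,M]$. Suppose that $u_1$ is a subsolution of \eqref{kpp} for $k_1$ in $Q$. Suppose that, at the points of $Q$ within distance $1$ of $\supp u_1$, $u_2$ solves \eqref{kpp} for $k_2$ and $u_2\ge m$. Then
$$
u_1(R)\le(\kappa+Ce^{-\nu R})\,u_2(R)\quad\text{on }B_1(y).
$$
\end{lemma}

\begin{proof}
Put $b=\frac Mm\big(e^{-\nu(t-2)}+e^{\nu(\langle x-y\rangle-R+2)}\big)$ with $\nu\le1$, and $Z=(\kappa+b)u_2$. Then $(u_1-Z)_+$ vanishes off $\supp u_1$, for $t\le2$, and for $|x-y|\ge R-2$. Near the remaining points, interior estimates give $|\nabla u_2|\le Cu_2$. Since $|b_t|+|\nabla b|+|\Delta b|\le C\nu b$, we have there
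$$
Z_t-\Delta Z\ge Zk_1(t,x,\kappa u_2)-C\nu bu_2\ge Zk_1(t,x,Z)+(\beta Z-C\nu)bu_2 .
$$
As $Z\ge m/2$, the last term is nonnegative for small $\nu$. Hence $(u_1-Z)_+=0$.
\end{proof}

The hypothesis on $\kappa$ holds in the following two cases:
\begin{equation}\label{kappa}
\kappa=1+\frac{\|k_1-k_2\|}{\beta m};\qquad\qquad
\kappa=1-\frac\delta{KM}\quad\text{if }k_1+\delta\le k_2\text{ for }u\le M,\ \ 0<\delta\le1 .
\end{equation}

\begin{corollary}\label{V}
For $k\in\F$, \eqref{kpp} has a unique bounded entire solution $V_k$ with positive infimum. It is almost periodic, $2m\le V_k\le M$, and $|V_k-V_{k'}|\le C\|k-k'\|$. If $u\in[m,M]$ solves \eqref{kpp} in $(t-R,t]\times B_R(x)$, then $|u(t,x)-V_k(t,x)|\le Ce^{-\nu R}$.
\end{corollary}

\begin{proof}
The solutions of \eqref{kpp} equal to $M$ at time $-n$ decrease to an entire solution, which is at least $m_0$ by Lemma \ref{growth}. Uniqueness and the two estimates follow from Lemma \ref{ratio} and \eqref{kappa}. Since $V_k\cdot\zeta=V_{k\cdot\zeta}$, the translates of $V_k$ are relatively compact.
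\end{proof}

\section{Basic Properties of the Free Boundary Problem}

\subsection{The range and the accumulated mass}

For a solution $w$ let $I(t,x)=\int_0^tu(s,x)\,ds$. Integrating \eqref{weak} gives
\begin{equation}\label{duv}
I_t-\Delta I=w(0)-\min\{w,\lambda\}+\int_0^tuk\,ds,\qquad\Big|\int_0^tuk\,ds\Big|\le KI .
\end{equation}
So $I$, extended by zero for $t<0$, is continuous and lies in $W^{1,2}_{p,\rm loc}$ for all $p<\infty$. By Lemma \ref{mono}, $w\ge\lambda$ where $I>0$. We first show that the range cannot advance without spending mass.

\begin{lemma}\label{nondeg}
There is $\eps_1>0$ such that, if $w(0)=0$ on $B_3(y)$ and $y\in\supp w(T)$, then
$$
\int_0^T\!\!\int_{B_3(y)}u\ge\eps_1 .
$$
Moreover, for every solution, $\supp w(T)$ lies within distance $C(1+T)$ of $\supp w(0)$.
\end{lemma}

\begin{proof}
Suppose that the integral is less than $\eps_1$. In $B_3(y)$ we have $I_t-\Delta I\le KI$, and $I$ is nondecreasing in $t$. The local maximum principle gives $I\le C\eps_1$ on $[0,T]\times B_2(y)$. Choose $\eps_1$ so that $C\eps_1\le\min\{\lambda/(2K),\lambda/(4N)\}$. Then $I_t-\Delta I\le-\lambda/2$ at the points of this set where $I>0$. For $x_0\in B_1(y)$, the function $I-\frac\lambda{4N}|x-x_0|^2$ is thus subcaloric where it is positive in $(0,T]\times B_1(x_0)$. It is nonpositive on the parabolic boundary, so $I(T,x_0)=0$. By \eqref{duv}, $w(T)=0$ on $B_1(y)$, a contradiction.

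If $y$ is at distance $d\ge3$ from $\supp w(0)$, Lemma \ref{stab} with $w_2=0$ bounds the integral by $Ce^{CT-d/2}$. This proves the last assertion.
\end{proof}

Conversely, enough accumulated mass starts an invasion, however it is distributed in time.

\begin{lemma}\label{accum}
There are $\Lambda>0$ and $c_0\in(0,1]$ such that, if $T\ge2$ and $\int_0^T\!\int_{B_3(y)}u\ge\Lambda$, then
$$
u(t)\ge m\ \text{ on }B_{1+c_0r}(y)\qquad\text{for }r\ge0,\ \ t\ge T+C\ln T+r .
$$
\end{lemma}

\begin{proof}
By \eqref{duv}, $I(s+1)\ge e^{-K}e^{\Delta}I(s)-\lambda$. So there is $\Lambda_0$ such that $\int_{B_3(y)}I(s)\ge\Lambda_0$ implies $I(s+1)>0$, and hence $w(s+1)\ge\lambda$, on $B_{R_0+1}(y)$. Put $\Lambda=\Lambda_0+M|B_3|+1$, and choose $s$ with $\int_{B_3(y)}I(s)=\Lambda_0$. Then $\int_{s+1}^T\!\int_{B_3(y)}u\ge1$, so $\int_{B_3(y)}u(s')\ge1/T$ for some $s'\in[s+1,T]$. Comparison with the Dirichlet heat kernel of $B_{R_0+1}(y)$ gives $u(s'+1)\ge1/(CT)$ on $B_{R_0}(y)$. By Lemma \ref{growth}, $u\ge m$ on $B_1(y)$ for $t\ge T+C\ln T$.

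If $u\ge m$ on $B_1(y)$ from some time on and $|y'-y|\le2$, then $B_3(y')$ accumulates mass $\Lambda$ within a bounded further time. By the first part, $u\ge m$ on $B_1(y')$ after a bounded delay. Iteration proves the lemma.
\end{proof}

By Lemmas \ref{growth} and \ref{accum}, there is $t_1\ge1$ such that
\begin{equation}\label{half}
w(0)\ge\lambda+m\text{ on }\{x\cdot e<0\}\quad\Longrightarrow\quad u(t)\ge m\text{ on }\{x\cdot e<c_0(t-t_1)\}\text{ for }t\ge t_1 .
\end{equation}
Also, a spreading solution satisfies
\begin{equation}\label{ball}
u(t)\ge m\ \text{ on }B_{c_0t/2}(0)\qquad\text{for large }t .
\end{equation}

\subsection{Upper and lower speeds}

Given $k\in\F$ and $e\in S^{N-1}$, let $\bar w$ and $\uw$ be the solutions with initial values $(\lambda+M)\one_{\{x\cdot e<0\}}$ and $(\lambda+m)\one_{\{x\cdot e<0\}}$. Their densities are denoted by $\bar u$ and $\uu$. Put
\begin{align*}
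X^+(t;k,e)&=\sup\{x\cdot e: x\in\supp\bar w(t)\},& A^+(t;\sigma,e)&=\sup_{g\in H(f)}X^+(t;g+\sigma,e),\\
X^-(t;k,e)&=\sup\{r:\uu(t)\ge m\text{ on }\{x\cdot e<r\}\},& A^-(t;\sigma,e)&=\inf_{g\in H(f)}X^-(t;g+\sigma,e),
\end{align*}
where $\sup\emptyset=-\infty$. We omit arguments that are fixed. By comparison, $A^+$ is subadditive and $A^-$ is superadditive in $t$. By \eqref{half} and Lemma \ref{nondeg}, $c_0(t-t_1)\le A^-(t)\le A^+(t)\le C(1+t)$ for $t\ge t_1$. Hence the limits
$$
c^+(e,\sigma)=\lim_{t\to\infty}\frac{A^+(t)}t=\inf_{t>0}\frac{A^+(t)}t,\qquad
c^-(e,\sigma)=\lim_{t\to\infty}\frac{A^-(t)}t=\sup_{t>0}\frac{A^-(t)}t
$$
exist, and $c_0\le c^-\le c^+\le C$.

\begin{lemma}\label{local}
There are $\Gamma,T_0\ge3$ such that the following holds. Let $T\ge T_0$, and let $w$ be a solution for $k'$, where $\|k'-k\|\le e^{-\Gamma T}$.
\begin{itemize}
\item[(1)] If $w(0)=0$ on $B_{\Gamma T}(y)\cap\{x\cdot e>0\}$ and $y\cdot e\ge X^+(T;k,e)+3$, then $y\notin\supp w(T)$.
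\item[(2)] If $w(0)\ge\lambda+m$ on $B_{\Gamma T}(y)\cap\{x\cdot e<0\}$ and $y\cdot e\le X^-(T;k,e)$, then $u(T+T_0)\ge m$ on $B_1(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $w(0)\le\bar w(0)$ on $B_{\Gamma T}(y)$, and $\bar w=0$ on $[0,T]\times B_3(y)$. By Lemma \ref{stab}, $\int_0^T\!\int_{B_3(y)}u\le Ce^{CT-\Gamma T/2}<\eps_1$ if $\Gamma$ is large. Now apply Lemma \ref{nondeg}.

(2) By \eqref{half}, there is a constant $T_1\ge2$ with $\int_T^{T+T_1}\!\int_{B_3(y)}\uu\ge2\Lambda$. Since $\uw(0)\le w(0)$ on $B_{\Gamma T}(y)$, Lemma \ref{stab} shows that the same integral of $u$ is at least $\Lambda$ if $\Gamma$ is large. Now apply Lemma \ref{accum}.
\end{proof}

\begin{corollary}\label{semi}
$c^\pm$ are $\Gamma$-Lipschitz in $e$. In $\sigma\in J$, $c^+$ is upper semicontinuous and $c^-$ is lower semicontinuous.
\end{corollary}

\begin{proof}
On $B_{\Gamma T}(y)$, the functions $(x-y)\cdot e$ and $(x-y)\cdot e'$ differ by at most $\Gamma T|e-e'|$. So for $|\sigma-\sigma'|\le e^{-\Gamma T}$, translates of Lemma \ref{local} give
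\begin{align*}
A^+(T;\sigma',e')&\le A^+(T;\sigma,e)+3+\Gamma T|e-e'|,\\
A^-(T+T_0;\sigma',e')&\ge A^-(T;\sigma,e)-\Gamma T|e-e'| .
\end{align*}
The assertions follow from the formulas for $c^\pm$.
\end{proof}

\section{Spreading Speeds and Proof of Theorem \ref{thm1}}

Translations act by isometries on the compact set $H(f)$, with dense orbits. Hence for each $\delta>0$ there is $L=L(\delta)$ such that:
\begin{itemize}
\item[(a)] for all $g,g'\in H(f)$, each ball of radius $L$ in $\R^{1+N}$ contains a $\zeta$ with $\|g'\cdot\zeta-g\|\le\delta$;
\item[(b)] each interval of length $L$ contains a $\tau$ with $\|g\cdot(\tau,0)-g\|\le\delta$ for all $g\in H(f)$.
\end{itemize}
Both follow by choosing a finite $\delta/2$-net, among all translates of $f$ for (a) and among its time translates for (b).

\begin{proposition}\label{key}
Let $0<\delta\le1$ and $\sigma,\sigma+3\delta\in J$. With $D=C(1+L(\delta)+|\ln\delta|)$,
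$$
A^+(T;\sigma,e)\le A^-(T+D;\sigma+3\delta,e)\qquad\text{for all }T\ge0,\ e\in S^{N-1}.
$$
\end{proposition}

\begin{proof}
Fix $g\in H(f)$. Let $\bar w$ and $X(t)=X^+(t)$ correspond to $g+\sigma$. Put $\ell=4/c_0$. Choose $R=C(1+|\ln\delta|)$ so that the term $Ce^{-\nu R}$ in Lemma \ref{ratio} is at most $\delta/(KM)$.

\textbf{Step 1.} We find mass near the most advanced point.

Among the times $s=T-j\ell$, $j=0,1,\dots$, take the latest one such that $s-\ell\ge R$ and $X(s)>X(s-\ell)+4$. If there is none, then
$$
X(T)\le X(R+\ell)+c_0T\le C(1+R)+c_0T\le A^-(T+D;\sigma+3\delta)
$$
by \eqref{half}, as required. Otherwise $X(T)\le X(s)+c_0(T-s)$. Choose $y\in\supp\bar w(s)$ with $y\cdot e>X(s)-1$. Then $\bar w(s-\ell)=0$ on $B_3(y)$, and Lemma \ref{nondeg} gives
\begin{equation}\label{mass}
\int_{s-\ell}^s\int_{B_3(y)}\bar u\ge\eps_1 .
\end{equation}
The point $y_*=y+(1+c_0(T-s))e$ satisfies $y_*\cdot e\ge X(T)$.

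\textbf{Step 2.} We place many time translates of $\bar w$ below one solution.

Let $g'\in H(f)$ be arbitrary, and let $\uw$ correspond to $k'=g'+\sigma+3\delta$. Fix an integer $n\ge\Lambda/\eps_1$. By (a) and (b), for any $\tau_*$ there are $\xi\in\R^N$ and $\tau_1,\dots,\tau_n$ with
$$
|\xi|\le L,\qquad\tau_*\le\tau_1\le\tau_*+2L,\qquad\ell\le\tau_{j+1}-\tau_j\le\ell+L,\qquad\|g'\cdot(\tau_j,\xi)-g\|\le2\delta .
$$
Each $w_j=\uw(\tau_j+\cdot,\xi+\cdot)$ is a solution whose growth rate is at least $g+\sigma+\delta$.

For $t\le R$, $\supp\bar w(t)$ lies in $\{x\cdot e\le C(1+R)\}$. By \eqref{half}, we can take $\tau_*=C(1+R+L)$ such that $w_j\ge\lambda+m$ within distance $1$ of this half space for all $t\ge0$. Lemma \ref{ratio}, with $\kappa=1-\delta/(KM)$ and arbitrary centers, then gives $\bar u(R)\le(w_j(R)-\lambda)_+$. Since $w_j(R)\ge\lambda$ on $\supp\bar w(R)$, we have $\bar w(R)\le w_j(R)$. Therefore
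\begin{equation}\label{order}
\bar w(t)\le w_j(t)\qquad\text{for }t\ge R,\ \ j=1,\dots,n .
\end{equation}

\textbf{Step 3.} We add up the masses.

The intervals $(s-\ell+\tau_j,s+\tau_j)$ are disjoint. By \eqref{mass} and \eqref{order},
$$
\int_{s-\ell+\tau_1}^{s+\tau_n}\int_{B_3(y+\xi)}\uu\ge n\eps_1\ge\Lambda .
$$
Lemma \ref{accum} with $r=T-s+(L+1)/c_0$ shows that
\begin{equation}\label{reach}
\uu(T+D)\ge m\quad\text{on }B_1(y_*).
\end{equation}
Neither $y_*$ nor $D$ depends on $g'$. If $z\cdot e\le0$, then $\uw(\cdot,z+\cdot)$ is a solution for $k'\cdot(0,z)$ with initial value at least $(\lambda+m)\one_{\{x\cdot e<0\}}$. Applying \eqref{reach} to $g'\cdot(0,z)$, we obtain $\uu(T+D)\ge m$ on $B_1(y_*+z)$. Hence $X^-(T+D;k',e)\ge y_*\cdot e\ge X(T)$. As $g$ and $g'$ were arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Dividing by $T$ in Proposition \ref{key}, we get
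\begin{equation}\label{inter}
c^-(e,\sigma)\le c^+(e,\sigma)\le c^-(e,\sigma')\qquad\text{for }\sigma<\sigma' .
\end{equation}
Together with Corollary \ref{semi}, this gives, for $\sigma$ in the interior of $J$,
\begin{equation}\label{limits}
c^+(e,\sigma)=\lim_{\sigma'\downarrow\sigma}c^\pm(e,\sigma'),\qquad c^-(e,\sigma)=\lim_{\sigma'\uparrow\sigma}c^\pm(e,\sigma').
\end{equation}
The definition of $c^+$ does not involve $m$, and that of $c^-$ does not involve $M$. By \eqref{limits}, neither function depends on $m$, $M$ or $J$. So both are defined on $S^{N-1}\times\Sigma$. Put $c^*=c^+$. Then $c^*(e,\cdot)$ is continuous at $\sigma$ exactly when $c^-(e,\sigma)=c^+(e,\sigma)$.

(1) If $c^-=c^+$, their common value is the spreading speed, by comparison with $\uw$ and $\bar w$ and by Corollary \ref{V}. Conversely, if $c$ is a spreading speed, then $c^+\le c$. Also $c\le c^-$, because $V_k\ge2m$.

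(2) By continuity in $e$, if $c^-(e,\sigma)<c^+(e,\sigma)$ for some $e$, then this holds for some $e$ in a fixed countable dense subset of $S^{N-1}$. For each such $e$, the monotone function $c^*(e,\cdot)$ has at most countably many jumps.
\end{proof}

\section{Spreading Shapes and Proof of Theorem \ref{thm2}}

We argue for an arbitrary $\sigma\in\Sigma$. Put $H^\pm(p)=|p|\,c^\pm(-p/|p|,\sigma)$ and $H^\pm(0)=0$. These functions are Lipschitz. Let $\phi^\pm$ be the Lipschitz viscosity solutions of $\phi_t=H^\pm(\nabla\phi)$, $\phi(0)=\phi_0$. They lie above bounded upper semicontinuous subsolutions and below bounded lower semicontinuous supersolutions with ordered initial values (see \cite{CIL}). Let $\W^\pm$ be defined like $\W$, with $c^\pm$ in place of $c^*$. For $\sigma\notin E$ we have $\phi^\pm=\phi$ and $\W^\pm=\W$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We begin with (2). Decreasing $m$ and increasing $M$, we may assume that they are the numbers of Section 3. Let $Z\subset[0,\infty)\times\R^N$ be the set of points having a neighborhood on which $w^\eps(t/\eps,x/\eps)=0$ for all small $\eps$. Define $P\subset(0,\infty)\times\R^N$ in the same way, with the condition $w^\eps(t/\eps,x/\eps)\ge\lambda+m$. Both sets are relatively open. By Lemmas \ref{nondeg} and \ref{growth},
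\begin{equation}\label{init}
\{0\}\times(\R^N\setminus\overline O)\subset Z,\qquad(0,\infty)\times O\subset P .
\end{equation}

\textbf{Step 1.} $1-\one_Z$ is a viscosity subsolution for $H^+$.

Let $\psi$ be smooth, and let $1-\one_Z-\psi$ have a local maximum at $(t_0,x_0)$, where $t_0>0$ and $\psi(t_0,x_0)=0$. If $(t_0,x_0)\in Z$, the derivatives of $\psi$ vanish there and there is nothing to prove. Otherwise $\{\psi<0\}\subset Z$ near $(t_0,x_0)$. Write $\nabla\psi(t_0,x_0)=p=-|p|e$, with any unit vector $e$ if $p=0$, and put $c=c^+(e,\sigma)$. Suppose that $\psi_t(t_0,x_0)>|p|(c+2\eta)$ for some $\eta>0$. For small $\tau>0$, Taylor's formula shows that the compact set
$$
\{t_0-\tau\}\times\{x:|x-x_0|\le2\Gamma\tau,\ (x-x_0)\cdot e\ge-(c+2\eta)\tau\}
$$
lies in $\{\psi<0\}$. So the rescaled solution vanishes on it for small $\eps$. Let $(t,y)$ be close to $(t_0,x_0)$ and $T=(t-t_0+\tau)/\eps$. For small $\eps$,
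$$
\eps^{-1}\big[(y-x_0)\cdot e+(c+2\eta)\tau\big]\ge(c+\eta)T\ge A^+(T;\sigma,e)+3 .
$$
Lemma \ref{local}(1) gives $y/\eps\notin\supp w^\eps(t/\eps)$. Hence $(t_0,x_0)\in Z$, a contradiction.

\textbf{Step 2.} $\one_P$ is a viscosity supersolution for $H^-$.

As before, we need only consider a local minimum of $\one_P-\psi$ at a point $(t_0,x_0)\notin P$ with $\psi(t_0,x_0)=0$. Then $\{\psi>0\}\subset P$ nearby. Put $c=c^-(e,\sigma)$. If $\psi_t(t_0,x_0)<|p|(c-2\eta)$, then for small $\tau$,
$$
\{t_0-\tau\}\times\{x:|x-x_0|\le2\Gamma\tau,\ (x-x_0)\cdot e\le-(c-2\eta)\tau\}\subset P .
$$
Apply Lemma \ref{local}(2) with $T=(t-t_0+\tau)/\eps-T_0$, noting that $A^-(T;\sigma,e)\ge(c-\eta)T$ for small $\eps$. It gives $(t_0,x_0)\in P$, a contradiction.

\textbf{Step 3.} We prove (2).

Give $\one_P$ the initial value $\one_O$. By \eqref{init} it remains lower semicontinuous, and comparison yields $1-\one_Z\le1+\phi^+$ and $\one_P\ge\phi^-$. Thus $\{\phi^+<0\}\subset Z$ and $\{t>0,\phi^->0\}\subset P$. By Corollary \ref{V}, the rescaled difference $u^\eps-V_{k_\eps}$ tends to $0$ locally uniformly in $P$. This proves (2). The assertion about $P$ used only the lower bound on $w^\eps(0)$.

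\textbf{Step 4.} We prove (1).

If $\supp w(0)\subset B_r(0)$, then $\supp w(t)\subset\{x\cdot e\le r+A^+(t;\sigma,e)\}$ for every $e$. By compactness, the intersection of finitely many half spaces $\{x\cdot e\le(1+\eta/2)c^+(e,\sigma)\}$ lies in $(1+\eta)\W^+$. So $\supp w(t)\subset(1+\eta)t\W^+$ for large $t$.

By \eqref{ball}, the assertion about $P$ applies to $w^\eps=w(1/\eps+\cdot,\cdot)$ with $O=B_{c_0/2}(0)$. For $v\in\W^-$, the function $\phi_0(x-tv)$ is a subsolution for $H^-$, so $\phi^-(S,Sv)\ge\phi_0(0)>0$. Thus the compact set $\{S\}\times S\W^-$ lies in $P$ for every $S>0$. With $t=(S+1)/\eps$, this says that $u(t)-V_k(t)\to0$ uniformly on $\frac S{S+1}t\W^-$. Taking $S$ large completes the proof.
\end{proof}

For $N=1$ and any $\sigma\in\Sigma$, Step 4 shows that spreading solutions satisfy
\begin{equation}\label{oned}
c^-(1,\sigma)\le\liminf_{t\to\infty}\frac{h(t)}t\le\limsup_{t\to\infty}\frac{h(t)}t\le c^+(1,\sigma).
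\end{equation}

\section{The Exceptional Set and Proof of Theorem \ref{thm3}}

In this section $\sigma$ is an interior point of $J$.

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
Let $d$ be the diameter of a cell of the lattice of periods. Fix $e$ and $k\in H(f)+\sigma$, and put
$$
X=X^+(\cdot;k,e),\qquad Y=X^-(\cdot;k,e),\qquad\mathcal D(t)=\sup_{t_1\le s\le t}(X(s)-Y(s)).
$$
Recall that $X(s)\le X(s+r)\le X(s)+C(1+r)$ for $r\ge0$, and that $Y(s+r)\ge Y(s)$ for $r\ge t_1$.

\textbf{Step 1.} We compare $\bar w$ with lattice translates of $\uw$.

For a period $z$, $\uw(s,x-z)$ is a solution for $k$. If $z\cdot e\ge\mathcal D(t)+C_1$, with $C_1$ a large constant, its density is at least $m$ within distance $1$ of $\supp\bar w$ for $t_1\le s\le t$. Lemma \ref{ratio} with $\kappa=1$ gives $\bar w(t,x)\le\uw(t,x-z)+Ce^{-\nu t}$. Let $T\ge2$. By Lemma \ref{stab} there is $t(T)$, independent of $k$, such that for $t\ge t(T)$, all such $z$, and all $y$,
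\begin{equation}\label{transfer}
\int_t^{t+T}\!\!\int_{B_3(y)}\big(\bar u(s,x)-\uu(s,x-z)\big)_+\,dx\,ds\le\eps_1/2 .
\end{equation}

\textbf{Step 2.} $\mathcal D(t)=o(t)$ uniformly in $k$.

Cover $B_{3+d}$ by $n_0$ balls of radius $3$, and fix an integer $n\ge2+2n_0\Lambda/\eps_1$. We claim that, for $t\ge t(T)$ and a suitable $\ell_T=C\ln T\ge t_1$,
\begin{equation}\label{claim}
Y(s+\ell_T)\ge X(s)-\mathcal D(t)-C\qquad\text{for }t_1\le s\le t+T .
\end{equation}
This is clear for $s\le t$, and also for $s>t$ if $X(s)\le X(t)+C_2$. If $X(s)>X(t)+C_2$ and the constant $C_2$ is large, we go backward from $s$ in unit steps and find $t\le s_0<\dots<s_n=s$ with
$$
X(s_j)>X(s_{j-1})+4,\qquad X(s_0)\ge X(s)-C_2 .
$$
By Lemma \ref{nondeg} there are points $y_j$ with $y_j\cdot e\ge X(s)-C_2$ and $\int_{s_{j-1}}^{s_j}\!\int_{B_3(y_j)}\bar u\ge\eps_1$. Let $y$ be any point with $y\cdot e\le X(s)-\mathcal D(t)-C_1-C_2-d$, and choose periods $z_j$ with $|y_j-z_j-y|\le d$. Then \eqref{transfer} applies to each $z_j$, and summation gives
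$$
\int_t^s\!\int_{B_{3+d}(y)}\uu\ge n\eps_1/2\ge n_0\Lambda .
$$
By Lemma \ref{accum}, $\uu(s+\ell_T)\ge m$ on $B_1(y)$. This proves \eqref{claim}.

It follows that $\mathcal D(t+T)\le\mathcal D(t)+C\ln T$ for all large $t$, uniformly in $k$. Since $T$ is arbitrary, $\mathcal D(t)=o(t)$.

\textbf{Step 3.} $c^+(e,\sigma)=c^-(e,\sigma)$.

Let $\eta>0$. Take $T$ large, $S=T+T_0$, and $\delta=e^{-\Gamma T}$. By Lemma \ref{local}(2) and Step 2,
$$
X^-(S;k-\delta)\ge X^-(T;k)\ge X^+(S;k)-\eta S\qquad\text{for all }k\in H(f)+\sigma .
$$
Every closed interval of length $2d$ contains $z\cdot e$ for some period $z$. So, with $k_j=k\cdot(jS,0)$, comparison gives
\begin{align*}
X^+((j+1)S;k)&\le X^+(jS;k)+X^+(S;k_j)+2d,\\
X^-((j+1)S;k-\delta)&\ge X^-(jS;k-\delta)+X^-(S;k_j-\delta)-2d .
\end{align*}
Hence $X^+(jS;k)\le X^-(jS;k-\delta)+j(\eta S+4d)\le A^+(jS;\sigma-\delta)+2\eta jS$. By \eqref{inter},
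$$
c^+(e,\sigma)\le c^+(e,\sigma-\delta)+2\eta\le c^-(e,\sigma)+2\eta .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(2)]
By reflection it suffices to treat $e=1$. Write $c^\pm(\sigma;\mu)$ for the two speeds. We show that
\begin{equation}\label{mu}
c^+(\sigma;\mu)\le c^-(\sigma;\mu')\qquad\text{for }\mu<\mu' .
\end{equation}
The open intervals $(c^-(\sigma;\mu),c^+(\sigma;\mu))$ are then pairwise disjoint, so at most countably many of them are nonempty.

Fix a classical initial value with $\Omega_0=(-R_0-2,R_0+2)$. Let $u$ be the spreading solution with this initial value, coefficient $\mu$ and growth rate $k=f+\sigma+\delta\in\F$. The constants below do not depend on $\delta$. The usual boundary barrier \cite[Lemma 2.2]{DuLi} gives $u\le C(h(t)-x)$ and $0<h'\le C$.

\textbf{Step 1.} For large $t$ and $0\le x\le h(t)$, we have $u(t,x)\ge C^{-1}\min\{h(t)-x,1\}$.

For large $j$ let $h(s_j)=3j$ and $T_j=2+s_j-s_{j-1}$. By Lemma \ref{nondeg}, $\int_{3j-3}^{h(s)}u(s)\ge\eps_1/T_j$ for some $s\in[s_{j-1},s_j]$. Mass at least $\eps_1/(2T_j)$ lies at distance at least $\eps_1/(2MT_j)$ from $h(s)$. Put $y=h(s)-R_0-1$. The Dirichlet heat kernel of $B_{R_0+1}(y)$ gives $u(s+1)\ge1/(CT_j^2)$ on $B_{R_0}(y)$. By Lemmas \ref{growth} and \ref{accum},
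$$
u(t)\ge m\ \text{ on }[3j-3,3j+3]\qquad\text{for }t\ge s_j+C\ln T_j .
$$
In particular $T_{j+1}\le C\ln T_j$, so $\limsup T_j\le C$. Since $h'\le C$, we get $u\ge m$ on $[0,h(t)-C]$ for large $t$. In the variable $h(t)-x$, $u$ solves a linear equation with bounded coefficients. Harnack's inequality and the Hopf barrier now give the claim.

\textbf{Step 2.} We trade part of the growth rate for the increase of $\mu$.

Let $\omega(r)=\sin(\min\{\sqrt{K+1}\,r,\pi/2\})$, evaluated at $r=h(t)-x$. By Step 1, $\omega/C\le u\le C\omega$ for $0\le x\le h(t)$ and large $t$. Fix $\kappa\in(\mu/\mu',1)$ and put $v=\kappa u-\eta\omega$. For small $\eta>0$ we have $v\ge(\mu/\mu')u$, and so $h'\le-\mu'v_x(t,h)$. Since $h'\omega'\ge0$, (H1) gives
$$
v_t-v_{xx}-vk(t,x,v)\le\eta\omega''+K\eta\omega-\beta\kappa(1-\kappa)u^2\le-\eta\omega .
$$
The last inequality holds where $\omega<1$ because $\omega''=-(K+1)\omega$ there. Where $\omega=1$, it holds for small $\eta$ because $u\ge1/C$. Fix such an $\eta$ and take $\delta$ small. Then $v$ is a subsolution for the coefficient $\mu'$ and the growth rate $f+\sigma-\delta$.

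Let $\tilde u$ be a spreading solution of the latter problem, with front $\tilde h$. For small $\delta$ we have $\inf(V_{f+\sigma-\delta}-\kappa V_{f+\sigma+\delta})>0$. So $v(t,0)\le\tilde u(t,0)$ from some time $t_0$ on. Replace $\tilde u(t_0)$ by a larger initial value, with a larger range, that lies above $v(t_0)$. Lemma \ref{classical} then gives $h<\tilde h$. By \eqref{oned}, $c^-(\sigma+\delta;\mu)\le c^+(\sigma-\delta;\mu')$. Together with \eqref{inter}, this proves \eqref{mu}.
\end{proof}

\section{Nonexistence of Spreading Speeds and Proof of Theorem \ref{thm4}}

In this section $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, and $C$ and $O(\cdot)$ depend only on $c$ and $\alpha$. Since $0<c<2$, there is a function $q_0$ on $(-\infty,0]$ with
$$
q_0''+cq_0'+q_0(1-q_0)=0,\qquad q_0(0)=0,\qquad q_0(-\infty)=1,\qquad q_0'<0
$$
(see \cite[Proposition 2.1]{BDK}). Let $\mathcal L\varphi=\varphi''+c\varphi'+(1-2q_0)\varphi$ and $a_\theta(\xi)=1+\eps\sum_j\cos(\theta_j+\alpha_j\xi)$. We first construct profiles that travel with the environment.

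\begin{lemma}\label{profile}
$\mathcal L$ is an isomorphism from $\mathcal X=\{\varphi\in C_b^2((-\infty,0]):\varphi(0)=0\}$ onto $C_b((-\infty,0])$. If $\alpha_*$ and then $\eps$ are small, there are solutions $q(\cdot;\theta)\in\mathcal X$ of
$$
q''+cq'+q(a_\theta-q)=0
$$
with $q-q_0=O(\eps)$ in $C^2(\TT^3;\mathcal X)$. The function $F(\theta)=-q'(0;\theta)>0$ attains its minimum at a single point $\theta_*$, and this minimum is nondegenerate.
\end{lemma}

\begin{proof}
We have $\mathcal Lq_0=-q_0^2$. Take $\chi\in C_b^2$ with $1/2\le\chi\le1$ and $\chi=1-\xi^2$ near $0$, so that $\mathcal L\chi(0)=-1$. For small $\eta>0$, $\psi=q_0+\eta\chi$ satisfies $\inf\psi>0$ and $\sup\mathcal L\psi<0$. Hence $\mathcal L$ obeys the maximum principle for bounded functions and is an isomorphism.

The implicit function theorem gives $q$, depending smoothly on $(\eps,\theta)$, with
$$
q=q_0+\eps\sum_j{\rm Re}\,(e^{i\theta_j}\varphi_j)+O(\eps^2)\ \text{ in }C^2(\TT^3;\mathcal X),\qquad\mathcal L\varphi_j=-e^{i\alpha_j\xi}q_0,\quad\varphi_j(0)=0 .
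$$
Multiplying the last equation by $e^{c\xi}q_0'$ and using $\mathcal Lq_0'=0$, we find
$$
\varphi_j'(0)\,q_0'(0)=-\int_{-\infty}^0e^{(c+i\alpha_j)\xi}q_0q_0'\,d\xi .
$$
The right side is positive for $\alpha_j=0$, and so is nonzero for $|\alpha_j|<\alpha_*$. Thus
$$
F=|q_0'(0)|+\eps\sum_j\rho_j\cos(\theta_j-\theta_j^0)+O(\eps^2)\quad\text{in }C^2(\TT^3),
$$
with all $\rho_j>0$. The assertion about the minimum follows.
\end{proof}

We choose $\mu=c/F(\theta_*)$ and put $G=\mu F-c$. Then $G\ge0$, $\|G\|_{C^2}=O(\eps)$, and $G$ vanishes only at $\theta_*$, where it is comparable to $|\theta-\theta_*|^2$. Since the torus has dimension three, the mean value $\langle1/G\rangle$ of $1/G$ over $\TT^3$ is finite.

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $u$ be a spreading solution for $f_\theta$, and let $V=V_{f_\theta}$, so that $|V-1|\le3\eps$. For large $t$ we have $u\le1+4\eps$, so we may take $M=2$. By \eqref{ball} and Corollary \ref{V}, there is $\gamma\in(0,\sqrt\eps\,]$, independent of $u$ and $\theta$, such that
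\begin{equation}\label{expo}
|u(t,x)-V(t,x)|\le e^{-2\gamma t}\qquad\text{for }0\le x\le1\text{ and large }t .
\end{equation}

\textbf{Step 1.} We construct a subsolution and a supersolution.

Let $\zeta\in\mathcal X$ solve $\mathcal L\zeta=-1$. Then $q_0\le\zeta\le Cq_0$, and $b=-\mu\zeta'(0)$ lies in $[1/C,C]$. Given $n\in\mathbb N$, put $r(t)=\sqrt\eps\,e^{-\gamma(t-n)}$ for $t\ge n$, and let $\kappa=1/(2\|q_0'\|_\infty)$. With $G$ evaluated at $\theta+\alpha y(t)$, define $y=y_n^\pm(t;\theta)$ and $p(t)$ by $y'=G-bp$ and
\begin{align*}
(-)&\qquad p=\frac G{b+\kappa}+r,\qquad y(n)=1-cn;\\
(+)&\qquad p=-G-r,\qquad\quad y(n)=n^2 .
\end{align*}
In both cases $|p|\le C\sqrt\eps$, $|y'|\le C|p|$ and $|p'|\le C\sqrt\eps\,|p|$. For $\xi=x-ct-y(t)\le0$ let
$$
v(t,x)=q(\xi;\theta+\alpha y(t))-p(t)\zeta(\xi).
$$
For small $\eps$, $v$ is positive when $\xi<0$, and $c+y'>0$. At $\xi=0$ we have $-\mu v_x=c+G-bp=c+y'$, which is the Stefan condition. Since $f_\theta(t,x,0)=a_{\theta+\alpha y}(\xi)$, we compute
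\begin{align*}
v_t-v_{xx}-vf_\theta(t,x,v)&=y'\,(\alpha\cdot\partial_\theta q-v_x)-p'\zeta+p\big[\zeta''+c\zeta'+(a_{\theta+\alpha y}-2q)\zeta\big]+p^2\zeta^2\\
&=y'|q_0'|-p+O(\sqrt\eps\,|p|).
\end{align*}
In case $(-)$, $p>0$ and $y'\le\kappa p$, so $v$ is a subsolution. In case $(+)$, $p<0$ and $y'\ge0$, so $v$ is a supersolution.

\textbf{Step 2.} For all large $n$, depending on $u$,
\begin{equation}\label{trap}
ct+y_n^-(t;\theta)\le h(t)\le ct+y_n^+(t;\theta)\qquad\text{for }t\ge n .
\end{equation}

In case $(+)$, $h$ grows at most linearly, so $\xi\le-n^2/2$ on $\Omega(n)$. There $v(n)\ge1+\sqrt\eps/2\ge u(n)$, and Lemma \ref{stab} applies.

In case $(-)$ we use Lemma \ref{classical} with $l=0$. At time $n$ the front of $v$ is at $x=1$, and $v\le q_0(-1)+C\eps\le u$ on $[0,1]$ by \eqref{expo}. For fixed $y_0$, the function $q(x-ct-y_0;\theta+\alpha y_0)$, extended by zero, is an entire subsolution of \eqref{kpp}. By Lemma \ref{ratio} it lies below $V$. Hence $v(t,0)\le V(t,0)-r(t)q_0(-1)\le u(t,0)$ for $t\ge n$, again by \eqref{expo}.

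\textbf{Step 3.} For almost every $\theta$ and every $n$, $y_n^-(t;\theta)/t\to2\omega$, where $2\omega=\kappa_1/\langle1/G\rangle>0$ and $\kappa_1=\kappa/(b+\kappa)$.

Here $y'=\kappa_1G-br$. So, for every $\theta$, $y$ is bounded below and grows at most linearly. By Birkhoff's theorem, for almost every $\theta$, the integral $\Theta(y)=\int_0^yds/G(\theta+\alpha s)$ is finite for all $y$, and $\Theta(y)/y\to\langle1/G\rangle$ as $y\to\infty$. As $G$ is Lipschitz,
$$
\ln\Big(1+\frac C{G(\theta+\alpha y)}\Big)\le C\big(\Theta(y+1)-\Theta(y)\big)=o(y).
$$
Thus $r(t)/G\to0$ along the solution, and $\frac d{dt}\Theta(y(t))=\kappa_1-br/G\to\kappa_1$. The claim follows.

\textbf{Step 4.} For each $n$, $y_n^+(\cdot;\theta)$ is bounded for a dense set of $\theta$.

Let $\theta=\theta_*-\alpha y_*$. Then $y'=(1+b)G+br\le C(y_*-y)^2+br$. The function $\hat y=y_*-2br/\gamma$ has $\hat y'=2br$. So it is a supersolution of this inequality from some time $t_*\ge n$ on, and $t_*$ does not depend on $y_*$. Since $y(t_*)\le n^2+Ct_*$, we get $y\le\hat y\le y_*$ for $t\ge t_*$ whenever $y_*$ is large. These points $\theta$ are dense, because the $\alpha_j$ are rationally independent.

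\textbf{Step 5.} We conclude by Baire's theorem.

By Steps 3 and 4, the open sets
$$
\{\theta:y_n^-(t;\theta)>\omega t\text{ for some }t>n\},\qquad\{\theta:y_n^+(t;\theta)<t/n\text{ for some }t>n\}
$$
are dense for every $n$. They do not depend on $u$. If $\theta$ belongs to all of them, \eqref{trap} gives $\liminf h(t)/t\le c$ and $\limsup h(t)/t\ge c+\omega$. Finally $\liminf h(t)/t\ge c$, since $y_n^-$ is bounded below.
\end{proof}

By Theorem \ref{thm2}(1), $0\in E$ in this example.

\section{Remarks}

Li, Liang and Shen \cite{LLS1,LLS2} work with the half line problem
\begin{equation}\label{neumann}
\begin{cases}
u_t=u_{xx}+u\,(f(t,x,u)+\sigma), & t>0,\ 0<x<h(t),\\
u_x(t,0)=u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), & t>0 .
\end{cases}
\end{equation}
Our existence results carry over to it.

\begin{proposition}
Assume (H4). Every spreading solution of \eqref{neumann} satisfies \eqref{oned}. In particular $h(t)/t\to c^*(1,\sigma)$ for all but countably many $\mu$, and for all $\mu$ if $f$ is periodic in $x$.
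\end{proposition}

\begin{proof}
The even extension of $u$ solves \eqref{main} with $f(t,|x|,u)$. The proofs of Lemmas \ref{growth} and \ref{accum} apply to it for centers $y\ge R_0+1$. So $u\ge m$ on $[R_0+1,c_0t/2]$ for large $t$, and $u-V_{f+\sigma}\to0$ along the line $l(t)=c_0t/4$. By Lemma \ref{ratio} and \eqref{kappa}, the differences $V_{f+\sigma+\delta}-V_{f+\sigma}$ and $V_{f+\sigma}-V_{f+\sigma-\delta}$ have positive infima for small $\delta>0$. Hence Lemma \ref{classical} applies to the right of $l$ from a large time $t_0$ on. As an upper bound we use a spreading solution of \eqref{main} for $\sigma+\delta$, enlarged at time $t_0$. As a lower bound we use a solution for $\sigma-\delta$ whose value at time $t_0$ is at most $m$, is supported in $[R_0+1,c_0t_0/2]$, and equals $m$ on $[R_0+2,c_0t_0/2-1]$. It stays below $V_{f+\sigma-\delta}$. By \eqref{oned}, all limit points of $h(t)/t$ lie in $[c^-(1,\sigma-\delta),c^+(1,\sigma+\delta)]$. Let $\delta\to0$ and use \eqref{limits}. The last assertion follows from Theorem \ref{thm3}.
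\end{proof}

Proposition \ref{key} also gives a rate of convergence under a Diophantine type condition.

\begin{proposition}
Suppose that $L(\delta)\le C\delta^{-\tau}$ for some $\tau>0$ and all $\delta\le1$. Then, for each $e$ and almost every $\sigma\in J$,
$$
A^\pm(T;\sigma,e)=c^*(e,\sigma)T+O\big(T^{\tau/(1+\tau)}\big)\qquad\text{as }T\to\infty .
$$
\end{proposition}

\begin{proof}
For $T\ge D$, Proposition \ref{key} and the formulas for $c^\pm$ give
$$
c^*(e,\sigma-3\delta)(T-D)\le A^-(T;\sigma,e)\le A^+(T;\sigma,e)\le c^*(e,\sigma+3\delta)(T+D).
$$
The monotone function $c^*(e,\cdot)$ is differentiable at almost every $\sigma$. At such a point take $\delta=T^{-1/(1+\tau)}$.
\end{proof}

We have not determined which countable sets occur as $E$, nor whether Theorem \ref{thm3}(2) holds for $N\ge2$.

\end{document}
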